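\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Mr}{M_{\rho,g}}

\begin{document}

\title[Hessian manifolds and a variational inequality]{Monge-Amp\`ere equations on Hessian manifolds via a variational inequality}
\author{Claude}
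\date{Autonomous unpublished manuscript}

\begin{abstract}
Guedj and T\^o solved the twisted Monge-Amp\`ere equations $\Mr[u]=e^u\mu$ and $\Mr[u]=c\mu$ on a compact Hessian manifold, for every probability measure $\mu$. We give a short, self-contained proof of their theorems. Brouwer's fixed point theorem provides a solution of a variational inequality, and an envelope argument shows that it solves the equation. The two equations are treated at once, without approximating the measure and without solving any Dirichlet problem.
\end{abstract}

\maketitle

\section*{Introduction}

A manifold $M$ is \emph{affine} when it is covered by charts whose changes of coordinates are affine maps. Such charts determine a flat torsion-free connection $\nabla$. A Riemannian metric $g$ on $M$ is \emph{Hessian} when it has local potentials, that is, smooth functions $\phi$ with $g=\nabla d\phi$. Flat tori are compact examples, and so is the circle $\R_{>0}/2^{\mathbb Z}$ with $\phi=-\log x$; the general theory is presented in \cite{Sh07}.

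Much of the interest in real Monge-Amp\`ere equations on these spaces comes from mirror symmetry, where their solutions are expected to describe the collapse of Ricci-flat metrics on degenerating Calabi-Yau manifolds \cite{SYZ96,KS06}.

For regular positive data, the equations were solved by Cheng-Yau \cite{CY82}, Delano\"e \cite{De89} and Caffarelli-Viaclovsky \cite{CV01}. Hultgren-\"Onnheim \cite{HO19} allowed arbitrary measures, by minimizing a functional built from the universal cover and a dual manifold (see also the survey \cite{Hu23}). Their operator agrees with the classical one when $M$ is \emph{special}, meaning that it has a parallel volume form. The classical operator on a general compact Hessian manifold, with an arbitrary measure as right-hand side, was treated by Guedj-T\^o \cite{GT24}. This note gives a simpler proof of their two main results.

\smallskip

Throughout, $(M,\nabla,g)$ is a compact connected Hessian manifold of dimension $n$. A continuous function $u$ is \emph{$g$-convex} if $\phi+u$ is convex in affine coordinates for each local potential $\phi$. These functions form a set $\K(M,g)$, and $\K_0(M,g)$ consists of those with $\sup_M u=0$.

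We fix a positive continuous \emph{$(-1)$-density} $\rho$. This is a positive continuous function $\rho_x$ for each affine chart $x$, subject to the rule $\rho_y=|\det(\partial y/\partial x)|\,\rho_x$. The rule ensures that
$$
\Mr[u]=\rho\,\det(g_{ij}+u_{ij})\,dx
$$
is a measure on $M$ when $u\in\K(M,g)$ is of class $\mathcal C^2$, and Alexandrov's construction extends this operator to all of $\K(M,g)$. Connectedness of $M$ and positivity of $\rho$ are implicit in \cite{GT24}; without either one, the first theorem fails for a suitable Dirac mass.

\begin{thmA}[Guedj-T\^o]
For every probability measure $\mu$ on $M$, the equation
$$
\Mr[u]=e^u\mu
$$
has exactly one solution $u\in\K(M,g)$. Weak convergence of the measures $\mu$ implies uniform convergence of the corresponding solutions.
\end{thmA}

The proof in \cite{GT24} starts with finite sums of Dirac masses. It constructs subsolutions, shows that they are stable under maxima, and proves that their Perron envelope is a solution by solving local Dirichlet problems with an exponential term. A general $\mu$ is then reached by approximation. A second limit, $\varepsilon\to0$ in the equations $\Mr[u]=e^{\varepsilon u}\mu$, leads to the other result.

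\begin{thmB}[Guedj-T\^o]
For every probability measure $\mu$ on $M$, there is exactly one constant $c>0$ for which the equation
$$
\Mr[u]=c\mu
$$
has a solution $u\in\K_0(M,g)$.
\end{thmB}

We need none of these steps. If $\Mr$ were the differential of an energy, one would minimize a functional, as in \cite{HO19}. An energy can only exist if the total mass $m(u)$ of $\Mr[u]$ is independent of $u$, which is false in general. However, the first order condition at a minimum makes sense without any functional. For Theorem B it reads
\begin{equation}\tag{$*$}
\int_M (v-u)\,\Mr[u]\ \le\ m(u)\int_M (v-u)\,d\mu
\qquad\text{for all } v\in\K(M,g).
\end{equation}
Since $\K(M,g)$ is convex, and compact modulo constants, Brouwer's theorem provides a function $u$ satisfying $(*)$. Testing $(*)$ on envelopes gives $\Mr[u]\le m(u)\mu$. The two sides have the same mass, so they are equal. The argument is unchanged when $\mu$ depends continuously on $u$, and this covers Theorem A.

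Each of the two tools has a long history. Variational inequalities on compact convex sets were solved by Hartman-Stampacchia \cite{HS66} and Browder \cite{Br68}, and the fixed point argument below is Browder's. Perturbing by envelopes goes back to Alexandrov's solution of the Minkowski problem \cite{Al38}, and is central to the variational method of \cite{BBGZ13,BB13,HO19}, where it serves to differentiate an energy. Our contribution is to combine the two, so that the energy is no longer needed. Apart from basic convexity and measure theory, we rely only on the theorems of Brouwer and Arzel\`a-Ascoli and on the almost everywhere differentiability of convex functions.

\smallskip

Section \ref{sec:qc} proves compactness of normalized $g$-convex functions (Lemma \ref{lem:compact}). Section \ref{sec:op} defines the operator and establishes a comparison principle (Proposition \ref{prop:comp}) and the envelope inequality (Proposition \ref{prop:env}). Theorems A and B are proved in Section \ref{sec:solve}.

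\section{Quasi-convex functions}\label{sec:qc}

\subsection{Notation}

By a \emph{coordinate ball} we mean an open Euclidean ball $B$ in an affine chart such that, near the closure of the concentric ball $3B$, the chart and a potential $\phi$ of $g$ are both defined. Every sufficiently small ball in a chart qualifies. Two potentials differ locally by an affine function, and $g$-convexity is a local property.

We write $\K=\K(M,g)$ and $\K_0=\K_0(M,g)$. The set $\K$ is convex and closed in $\mathcal C^0(M)$, and carries the topology of uniform convergence. As $\K_0$ need not be convex, we also fix a point $x_*\in M$ and use the convex set
$$
\K_*=\{u\in\K:\ u(x_*)=0\}.
$$

If $U$ is convex on an open ball $B\subset\R^n$, its subdifferential at $x\in B$ is the nonempty set
$$
\partial U(x)=\{p\in\R^n:\ U(y)\ge U(x)+p\cdot(y-x)\text{ for all }y\in B\}.
$$
It depends only on the germ of $U$ at $x$. Taking $y-x$ in the direction of $p$ gives
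\begin{equation}\label{eq:slope}
|p|\le \frac{\sup_B U-\inf_B U}{\operatorname{dist}(x,\partial B)}
\qquad\text{for } p\in\partial U(x).
\end{equation}

\subsection{Compactness}

The next statement is known from \cite{HO19,GT24}. The midpoint inequality below also appears in \cite{GT24}, after an integral estimate. Iterating it makes that estimate unnecessary.

\begin{lemma}\label{lem:compact}
The sets $\K_0$ and $\K_*$ are compact.
\end{lemma}

\begin{proof}
Cover $M$ by coordinate balls $B_1,\dots,B_N$, with potentials satisfying $|\phi_i|\le C$ on $3B_i$. Let $u\in\K_0$ and $x,y\in B_i$. Then $x$ is the midpoint of $y$ and $z=2x-y\in 3B_i$. Since $\phi_i+u$ is convex and $u(z)\le0$, we have $2u(x)\le u(y)+4C$, that is,
$$
4C-u(y)\le 2\,\big(4C-u(x)\big).
$$
As $M$ is connected, any point is joined to a point where $u=0$ by a chain of at most $N$ overlapping balls $B_i$. Hence $-2^{N+2}C\le u\le0$ on $M$.

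By \eqref{eq:slope} applied on $3B_i$, the functions $\phi_i+u$ are uniformly Lipschitz on $B_i$. The closed set $\K_0$ is thus compact by the Arzel\`a-Ascoli theorem, and so is its image $\K_*$ under $u\mapsto u-u(x_*)$.
\end{proof}

\section{The twisted Monge-Amp\`ere operator}\label{sec:op}

\subsection{Definition and continuity}

We recall Alexandrov's construction \cite[Chapter 1]{Gut}, with a proof for completeness. We write $\partial U(E)=\bigcup_{x\in E}\partial U(x)$ and denote Lebesgue measure by $|\cdot|$.

\begin{lemma}\label{lem:alex}
Let $B\subset\R^n$ be an open ball and let $U$ be convex and continuous on $\overline B$.
\begin{enumerate}
\item[(i)] Almost every $p\in\R^n$ lies in $\partial U(x)$ for at most one $x\in B$.
\item[(ii)] The formula $\MA(U)(E)=|\partial U(E)|$ defines a Borel measure on $B$, finite on compact sets.
\item[(iii)] If convex functions $U_j$ converge to $U$ uniformly on $\overline B$, then $\MA(U_j)\to\MA(U)$ weakly on $B$.
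\end{enumerate}
\end{lemma}

\begin{proof}
Set $U^*(p)=\max_{y\in\overline B}\,(p\cdot y-U(y))$. For $x\in B$, we have $p\in\partial U(x)$ exactly when $x$ is a maximizer, and every maximizer is a subgradient of the convex function $U^*$ at $p$. Since $U^*$ is differentiable almost everywhere, for almost every $p$ the maximizer is unique and equals $\nabla U^*(p)$. This proves (i). It also shows that $\MA(U)$ is the image of Lebesgue measure under $\nabla U^*$, restricted to $B$, so (ii) follows from \eqref{eq:slope}.

In (iii), a limit of maximizers is a maximizer, so $\nabla U_j^*\to\nabla U^*$ almost everywhere. For $\chi\in\mathcal C^0_c(B)$, the functions $\chi\circ\nabla U_j^*$ vanish outside a fixed ball, by \eqref{eq:slope}. Their integrals therefore converge to that of $\chi\circ\nabla U^*$.
\end{proof}

Adding an affine function to $U$ does not change $\MA(U)$, and an affine change of coordinates $y=Ax+b$ divides it by $|\det A|$. The following local measures therefore glue.

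\begin{definition}
For $u\in\K$, we let $\Mr[u]$ be the finite measure on $M$ which equals $\rho\,\MA(\phi+u)$ on each coordinate ball. Its total mass is denoted by $m(u)$.
\end{definition}

Adding a constant to $u$ does not change $\Mr[u]$. By Lemma \ref{lem:alex}(iii) and a partition of unity, $u\mapsto\Mr[u]$ is continuous from $\K$ to the space of measures with the weak topology. In particular $m$ is continuous.

\begin{remark}
When $U$ is $\mathcal C^2$, the area formula gives $\MA(U)=\det D^2U\,dx$. In \cite{GT24}, $\Mr[u]$ is defined as the limit of these smooth expressions along smooth $g$-convex functions converging uniformly to $u$. By continuity, the two definitions agree. Our proofs use no such approximation.
\end{remark}

\subsection{A comparison principle}

One statement will give both uniqueness assertions and the positivity of the mass. Its proof combines the classical inclusion of subdifferentials \cite[Section 1.4]{Gut} with the dilation $u\mapsto\theta u$ used in \cite{GT24}.

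\begin{proposition}\label{prop:comp}
Let $u,v\in\K$, and let $h\ge0$ be a continuous function such that $\Mr[v]\le h\,\Mr[u]$. Then $h\ge1$ at some maximum point of $u-v$.
\end{proposition}

\begin{proof}
Fix $0<\theta<1$ and a maximum point $a$ of $\theta u-v$. It suffices to prove $h(a)\ge\theta^n$, for then any cluster point of these points as $\theta\to1$ has the required properties.

Suppose instead that $h\le\kappa<\theta^n$ on a coordinate ball $B$ centered at $a$. Choose the potential with $\phi(a)=0$ and $d\phi(a)=0$, so that $\phi>0$ on $\overline B\setminus\{a\}$. Set
$$
U=\phi+u,\qquad V=\phi+v,\qquad W=\theta U+v(a)-\theta u(a).
$$
Then $V-W\ge(1-\theta)\phi$, with equality at $a$. So for small $\eta>0$, the set $E=\{V<W+\eta\}$ is an open neighborhood of $a$, relatively compact in $B$.

Let $x\in E$ and $p\in\partial W(x)$, and put $\delta=W(x)+\eta-V(x)>0$. For $y\in\overline B\setminus E$,
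$$
V(y)\ge W(y)+\eta\ge V(x)+p\cdot(y-x)+\delta.
$$
Hence, for every $q$ near $p$, the minimum of $V(y)-q\cdot y$ over $\overline B$ is attained in $E$, which means that $q\in\partial V(E)$. Thus $\partial V(E)$ contains a neighborhood of the nonempty set $\partial W(E)=\theta\,\partial U(E)$. It follows that
$$
0<\MA(V)(E)<\infty
\qquad\text{and}\qquad
\theta^n\MA(U)(E)\le\MA(V)(E).
$$
But the hypothesis, divided by $\rho$, gives $\MA(V)(E)\le\kappa\,\MA(U)(E)$. This is impossible since $\kappa<\theta^n$.
\end{proof}

Taking $h=0$, we obtain:

\begin{corollary}\label{cor:mass}
We have $m(v)>0$ for every $v\in\K$.
\end{corollary}

\subsection{Envelopes}

The next result converts an inequality tested on $g$-convex functions into an inequality of measures. The reason is that $\Mr[u]$ is carried by points where the graph of $\phi+u$ is exposed, and at such a point $u$ can be raised locally within $\K$.

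\begin{proposition}\label{prop:env}
Let $u\in\K$, and let $\nu$ be a finite positive measure on $M$ such that
$$
\int_M(v-u)\,\Mr[u]\le\int_M(v-u)\,d\nu\qquad\text{for all }v\in\K.
$$
Then $\Mr[u]\le\nu$.
\end{proposition}

\begin{proof}
Fix a continuous function $f\ge0$ on $M$. For $k\ge1$, set
$$
v_k=\sup\{v\in\K:\ v\le u+f/k\},\qquad f_k=k\,(v_k-u).
$$
A finite-valued supremum of convex functions on an open ball is convex, hence continuous, so $v_k\in\K$. Since $u$ is a competitor, $0\le f_k\le f$. We claim that $f_k\to f$ almost everywhere with respect to $\Mr[u]$. Granting this, dominated convergence and the hypothesis for $v=v_k$ give
$$
\int_M f\,\Mr[u]=\lim_k\int_M f_k\,\Mr[u]\le\limsup_k\int_M f_k\,d\nu\le\int_M f\,d\nu,
$$
which is the conclusion.

To prove the claim, work in a coordinate ball $B$ and set $U=\phi+u$. Suppose that some $p\in\partial U(x)$ is a subgradient at no other point of $B$. The affine function $\ell(y)=U(x)+p\cdot(y-x)$ then satisfies $\ell<U$ on $B\setminus\{x\}$. Given $s<f(x)$, choose a closed ball $D\subset B$ centered at $x$ on which $f>s$. For $k$ large we have $\ell+s/k<U$ on $\partial D$, so the function
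$$
v=\begin{cases}
\max(U,\ \ell+s/k)-\phi&\text{on }D,\\
u&\text{on }M\setminus D
\end{cases}
$$
equals $u$ near $\partial D$ and belongs to $\K$. It satisfies $v\le u+f/k$ and $v(x)\ge u(x)+s/k$. Thus $f_k(x)\ge s$ for $k$ large, and therefore $f_k(x)\to f(x)$.

Let $Z$ be the Borel set of points of $B$ where this convergence fails. We have just shown that every $p\in\partial U(Z)$ is a subgradient at two distinct points of $B$. By Lemma \ref{lem:alex}(i), $|\partial U(Z)|=0$, so $\Mr[u](Z)=0$.
\end{proof}

\section{Solving the equations}\label{sec:solve}

\subsection{The fixed point argument}

Both existence statements are cases of the following one.

\begin{theorem}\label{thm:exist}
Let $u\mapsto\mu_u$ be a continuous map from $\K_*$ to the probability measures on $M$, with the weak topology. Then there is $u\in\K_*$ such that
$$
\Mr[u]=m(u)\,\mu_u.
$$
\end{theorem}

\begin{proof}
The signed measure $T_u=\Mr[u]-m(u)\mu_u$ has total mass zero. It is weakly continuous in $u$ and has total variation at most $2m(u)$. Hence $u\mapsto\int_M(v-u)\,dT_u$ is continuous on $\K_*$ for each fixed $v$.

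\smallskip
\noindent{\it Step 1.} We find $u\in\K_*$ such that
\begin{equation}\label{eq:vi}
\int_M(v-u)\,dT_u\le0\qquad\text{for all }v\in\K_*.
\end{equation}
If there is none, the open sets $\{u:\int_M(v-u)\,dT_u>0\}$, indexed by $v\in\K_*$, cover $\K_*$. By Lemma \ref{lem:compact}, there are $v_1,\dots,v_r\in\K_*$ such that the continuous functions
$$
\beta_j(u)=\max\Big(0,\ \int_M(v_j-u)\,dT_u\Big)
$$
have no common zero on $\K_*$. The map
$$
u\longmapsto\frac{\sum_j\beta_j(u)\,v_j}{\sum_j\beta_j(u)}
$$
sends the convex hull of $v_1,\dots,v_r$, a finite-dimensional compact convex subset of $\K_*$, continuously into itself. By Brouwer's theorem it has a fixed point $u$. Then $\sum_j\beta_j(u)(v_j-u)=0$, and integrating against $T_u$ gives $\sum_j\beta_j(u)^2=0$, a contradiction.

\smallskip
\noindent{\it Step 2.} Since $T_u$ has total mass zero, \eqref{eq:vi} holds for all $v\in\K$. Proposition \ref{prop:env}, with $\nu=m(u)\mu_u$, yields $T_u\le0$. A nonpositive measure of total mass zero vanishes, so $T_u=0$.
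\end{proof}

\subsection{The exponential equation}

\begin{proof}[Proof of Theorem A]
{\it Existence.} Apply Theorem \ref{thm:exist} to $\mu_w=e^w\mu/\int_Me^w\,d\mu$. This gives $w\in\K_*$ with $\Mr[w]=Ce^w\mu$, where $C>0$ by Corollary \ref{cor:mass}. The function $u=w+\log C$ is a solution.

\smallskip
\noindent{\it Uniqueness.} Two solutions $u,v$ satisfy $\Mr[v]=e^{v-u}\Mr[u]$. By Proposition \ref{prop:comp}, $e^{v-u}\ge1$ at a maximum point of $u-v$, so $u\le v$ on $M$. By symmetry, $u=v$.

\smallskip
\noindent{\it Stability.} Let $\mu_j\to\mu$ weakly, let $u_j$ be the solution for $\mu_j$, and put $w_j=u_j-u_j(x_*)\in\K_*$. By Lemma \ref{lem:compact}, every subsequence has a further subsequence along which $w_j$ converges to some $w\in\K_*$. Along it,
$$
e^{u_j(x_*)}=\frac{m(w_j)}{\int_Me^{w_j}\,d\mu_j}\longrightarrow\frac{m(w)}{\int_Me^{w}\,d\mu}>0,
$$
so $u_j$ converges uniformly. By continuity of $\Mr$, the limit is the unique solution for $\mu$. Hence the whole sequence converges to that solution.
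\end{proof}

\begin{remark}
For any real $\lambda\ne0$, the choice $\mu_w=e^{\lambda w}\mu/\int_Me^{\lambda w}\,d\mu$ solves $\Mr[u]=e^{\lambda u}\mu$ in the same way. This includes $\lambda<0$, where the comparison principle does not apply. The analogous result for the operator of Hultgren-\"Onnheim is proved in \cite{HO19}.
\end{remark}

\subsection{The equation with an unknown constant}

\begin{proof}[Proof of Theorem B]
{\it Existence.} Apply Theorem \ref{thm:exist} to the constant map $\mu_w=\mu$. This gives $w$ with $\Mr[w]=c\mu$, where $c=m(w)>0$ by Corollary \ref{cor:mass}. The function $u=w-\sup_Mw$ is a solution in $\K_0$.

\smallskip
\noindent{\it Uniqueness of $c$.} If $\Mr[u]=c\mu$ and $\Mr[v]=c'\mu$ with $c,c'>0$, Proposition \ref{prop:comp} applies with $h=c'/c$ and gives $c'\ge c$. By symmetry, $c=c'$.
\end{proof}

\end{document}
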